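\documentclass[11pt]{amsart}
\usepackage[height=8.5in, width=6in, centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\sheafC}{\hat{\mathscr{C}}}
\newcommand{\HHsheaf}{\mathscr{H}\mathscr{H}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sh}{\operatorname{sh}}

\title[Localization for proper Lie groupoids]{A short proof of the localization theorem for the Hochschild homology of proper Lie groupoids}
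\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pflaum, Posthuma and Tang showed that the Hochschild homology of the convolution algebra of a proper Lie groupoid is the space of global sections of a sheaf on the orbit space. We give a short, self-contained proof. We write down a right linear splitting of the convolution product which is supported close to the diagonal of the orbit space. It contracts the bar complex, and the $k$-th power of the associated Karoubi operator annihilates a given $k$-chain vanishing near the diagonal. The theorem then follows by a partition of unity.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a smooth manifold. By Connes' smooth form \cite{Con} of the Hochschild--Kostant--Rosenberg theorem, the Hochschild homology of $\calC^\infty(M)$ consists of the differential forms on $M$. In particular it is local on $M$, although Hochschild chains are functions on the powers $M^{k+1}$. Teleman \cite{Tel} explained this directly: the chains which vanish near the diagonal form an acyclic complex.

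Now let $\sfG\rightrightarrows M$ be a proper Lie groupoid. The space over which one can hope to localize is the orbit space $X=M/\sfG$. Pflaum, Posthuma and Tang \cite{PPT} constructed a sheaf $\calA$ of convolution algebras on $X$ and an associated Hochschild homology sheaf $\HHsheaf_\bullet(\calA)$. The purpose of this paper is to give a simpler proof of their main result \cite[Thm.~2.3]{PPT}. \vspace{2mm}

\noindent\textbf{Theorem \ref{thm:main}.}
\textit{For every proper Lie groupoid, passing to germs over the orbit space induces an isomorphism
\[
  HH_\bullet\big(\calA(X)\big)\longrightarrow \Gamma\big(X,\HHsheaf_\bullet(\calA)\big).
\]}

The proof in \cite{PPT} follows the method of Brasselet and Pflaum \cite{BP}; see also the later account \cite{Pfl}. It embeds the stratified space $X$ in $\mathbb{R}^\infty$ to obtain a metric with smooth square, and builds a homotopy from cut-off versions of all the degeneracy maps. Degeneracies require a unit, which $\calA(X)$ usually lacks. So $\calC^\infty(X)$ is adjoined to the algebra, and the homotopy is carried back by excision, for which H-unitality is quoted from \cite{CM}. The last step uses hypercohomology of unbounded complexes.

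We replace these steps by one map. Put $A=\calA(X)$, let $\sigma:A\to A\hot A$ be a right $A$-linear splitting of the product, and let $S=\sigma\hot\id$ act on Hochschild chains. Then $S$ contracts the bar complex. Consequently the chain map $\kappa=\id-bS-Sb$, which is homotopic to the identity, has only two terms:
\[
  \kappa(a_0\otimes\cdots\otimes a_k)=
  (-1)^k\big(a_k\,\sigma(a_0)-\sigma(a_ka_0)\big)\otimes a_1\otimes\cdots\otimes a_{k-1}.
\]
An explicit formula gives a $\sigma$ supported as close to the diagonal of $X\times X$ as we please. Each application of $\kappa$ then shifts the variables by one place and forces the first two to be close. After $k$ applications all of them are close, so a chain vanishing near the diagonal has become zero.

The ingredients have the following origins. The idea of cutting off the extra degeneracy and iterating the error term is Teleman's \cite{Tel}, in the setting of commutative algebras of functions. For a unital algebra and $\sigma(a)=1\otimes a$, the formula for $\kappa$ is that of the Karoubi operator \cite{Kar,CQ}. The use of right linear splittings to contract the bar complex goes back to Wodzicki \cite[Prop.~4.1]{Wod}. For compactly supported functions on a Lie groupoid, Crainic and Moerdijk \cite[Prop.~2]{CM} deduced H-unitality from the local normal form of a submersion, which we use as well. Aretz and Blohmann \cite[Thm.~B]{AB} proved that this algebra is projective over itself, so that a splitting exists. Our contribution is to control the support of the splitting over $X$, and to observe that the splitting then performs the localization by itself. None of the results just listed is assumed below.

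Section \ref{sec:sheaf} fixes the definitions and Section \ref{sec:loc} contains the proof, which also gives the statement for compact supports (Corollary \ref{cor:compact}). The appendix recalls why Hochschild chains are functions. The further results of \cite{PPT}, on stalks and on circle actions, are not treated here.

\section{The convolution sheaf and its Hochschild chains}\label{sec:sheaf}

\subsection{The orbit space}
Manifolds are Hausdorff and second countable, and functions may be taken real or complex valued. We fix a proper Lie groupoid $\sfG\rightrightarrows M$ with source $s$ and target $t$; a product $gh$ is defined when $s(g)=t(h)$. We also fix a smooth left Haar system $(\lambda^x)_{x\in M}$. Thus $\lambda^x$ is a positive measure with support $t^{-1}(x)$, left translation by $g$ carries $\lambda^{s(g)}$ to $\lambda^{t(g)}$, and $x\mapsto\int u\,d\lambda^x$ is smooth for $u\in\calC^\infty_{\mathrm c}(\sfG)$.

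Let $\pi:M\to X$ be the projection to the orbit space and put $p=\pi\circ s=\pi\circ t$. Composable arrows have the same image under $p$. Since $\pi$ is open and the orbit relation is closed, $X$ is locally compact, second countable and Hausdorff. We can therefore fix a metric inducing its topology for which closed balls are compact. No smoothness is required of this metric.

The sheaf $\calC^\infty_X$ consists of the functions whose pullback to $M$ is smooth. For $0\le\psi\in\calC^\infty_{\mathrm c}(M)$, the function $x\mapsto\int\psi(s(g))\,d\lambda^x(g)$ is smooth by properness, constant on orbits, and positive exactly on the orbits meeting $\{\psi>0\}$. Hence $X$ has smooth bump functions with arbitrarily small support, and so it has smooth partitions of unity.

\subsection{The convolution sheaf}
For $U\subset X$ open put $\sfG_U=p^{-1}(U)$. A set $K\subset\sfG_U$ is \emph{longitudinally compact} if $K\cap p^{-1}(C)$ is compact for every compact $C\subset U$. Such a set is closed in $\sfG_U$. Following \cite[Sec.~1]{PPT}, we let $\calA(U)$ be the space of smooth functions on $\sfG_U$ with longitudinally compact support, with the product
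\[
  (f*a)(g)=\int f(\gamma)\,a(\gamma^{-1}g)\,d\lambda^{t(g)}(\gamma).
\]
A subset of $\calA(U)$ is \emph{bounded} if it is bounded in $\calC^\infty(\sfG_U)$ and its elements are supported in one longitudinally compact set. This makes $\calA(U)$ a complete bornological algebra. A function $\varphi\in\calC^\infty_X(U)$ acts by multiplication with $\varphi\circ p$, and
\begin{equation}\label{eq:central}
  (\varphi f)*a=f*(\varphi a)=\varphi\,(f*a).
\end{equation}

\subsection{The Hochschild homology sheaf}
Let $C_k(U)=\calA(U)^{\hot(k+1)}$ be the completed bornological tensor power. By Lemma \ref{lem:tensor}, this is the space of smooth functions on $\sfG_U^{k+1}$ supported in $K^{k+1}$ for some longitudinally compact $K$. For $k\geq1$ the face maps $d_i:C_k(U)\to C_{k-1}(U)$ are
\begin{align*}
  d_i(a_0\otimes\cdots\otimes a_k)&=a_0\otimes\cdots\otimes(a_i*a_{i+1})\otimes\cdots\otimes a_k \qquad (0\le i<k),\\
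  d_k(a_0\otimes\cdots\otimes a_k)&=(a_k*a_0)\otimes a_1\otimes\cdots\otimes a_{k-1}.
\end{align*}
We put $b'=\sum_{i<k}(-1)^id_i$ and $b=b'+(-1)^kd_k$; both are zero on $C_0(U)$. Bounded linear maps on $C_k(U)$ are determined by their values on elementary tensors, which is how all formulas for such maps are checked. For example,
\begin{equation}\label{eq:lastface}
  (d_kc)(g_0,\ldots,g_{k-1})=\int c(\gamma^{-1}g_0,g_1,\ldots,g_{k-1},\gamma)\,d\lambda^{t(g_0)}(\gamma).
\end{equation}

As usual for algebras without unit, $HH_\bullet(\calA(U))$ is the homology of the first two columns $(C_\bullet(U),b)$ and $(C_\bullet(U),-b')$ of the cyclic bicomplex. If the second column is acyclic, that is, if $\calA(U)$ is \emph{H-unital}, then this is the homology of $(C_\bullet(U),b)$. H-unitality is proved in Lemma \ref{lem:karoubi}.

Let $\sheafC_k$ be the sheafification of the presheaf $U\mapsto C_k(U)$. The \emph{Hochschild homology sheaf} $\HHsheaf_k(\calA)$ is the $k$-th homology sheaf of $(\sheafC_\bullet,b)$. We let $\calC^\infty_X$ act on the first tensor factor. By \eqref{eq:central}, $\sheafC_\bullet$ is then a complex of $\calC^\infty_X$-modules.

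\section{Localization by a splitting of the product}\label{sec:loc}

Write $A=\calA(X)$ and $C_k=C_k(X)$, and let
\[
  \eta:C_\bullet\longrightarrow\Gamma(X,\sheafC_\bullet)
\]
be the chain map sending a chain to the family of its germs. It takes cycles to sections of the cycle sheaf, and so induces the map in the following theorem.

\begin{theorem}\label{thm:main}
For every proper Lie groupoid, passing to germs over the orbit space induces an isomorphism
\[
  HH_\bullet\big(\calA(X)\big)\longrightarrow \Gamma\big(X,\HHsheaf_\bullet(\calA)\big).
\]
\end{theorem}

We will show that $\eta$ is surjective with acyclic kernel.

\subsection{A splitting close to the diagonal}
Let $\calU$ be an open covering of $X$ by sets of diameter at most $1$. We write $x\sim y$ if some member of $\calU$ contains both $x$ and $y$. Let $m:A\hot A\to A$ be the product, and let $A$ act on $A\hot A$ from the right through the second factor.

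\begin{lemma}\label{lem:splitting}
There is a bounded linear map $\sigma:A\to A\hot A$ such that, for $f,a\in A$:
\begin{enumerate}[{\rm (S1)}]
\item $m(\sigma f)=f$;
\item $\sigma(f*a)=(\sigma f)*a$;
\item if $(\sigma f)(g,h)\neq0$, then $p(g)\sim p(h)$, and $f(\gamma)\neq0$ for some $\gamma$ with $p(\gamma)=p(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $s$ is a submersion, each unit $1_x$ has arbitrarily small open neighborhoods $O\cong B\times s(O)$ on which $s$ is the second projection. Replacing the second coordinate gives a smooth map $\mu:O\times s(O)\to O$ with
\[
  s(\mu(g,y))=y,\qquad \mu(g,s(g))=g .
\]
Take $O$ relatively compact, with $p(O)$ inside a member of $\calU$, and choose $0\le\theta\in\calC^\infty_{\mathrm c}(O\times s(O))$ with $\theta(1_x,x)>0$. Then $\{t(g)\mid\theta(g,s(g))>0\}$ is an open neighborhood of $x$. Using a compact exhaustion of $M$, select a family $(O_i,\mu_i,\theta_i)$ for which these neighborhoods cover $M$ and the sets $t(O_i)$ form a locally finite family. The function
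\[
  w(x)=\sum_i\int\theta_i(g,s(g))\,d\lambda^x(g)
\]
is smooth and positive. After dividing each $\theta_i(g,y)$ by $w(t(g))$, we have $w=1$. Now define
\begin{equation}\label{eq:sigma}
  (\sigma f)(g,h)=\sum_i\theta_i\big(g,t(h)\big)\,f\big(\mu_i(g,t(h))\,h\big),
\end{equation}
each term being extended by zero. This is a locally finite sum of smooth functions.

We check that $\sigma$ is a bounded map into $A\hot A$. Let $f$ be supported in a longitudinally compact set $K$. If the $i$-th term is nonzero at $(g,h)$, then $t(O_i)$ meets $t(K)$, and $g$ and $h$ lie in the compact set $K_i=\overline{O}_i\cup\overline{O}_i^{\,-1}K$. Let $K'$ be the union of those $K_i$ for which $t(O_i)$ meets $t(K)$. Let $C\subset X$ be compact and $C'$ its closed $1$-neighborhood. If one of these $K_i$ meets $p^{-1}(C)$, then $p(O_i)\subset C'$, because $p(K_i)=p(\overline{O}_i)$ has diameter at most $1$. So $t(O_i)$ meets the compact set $t(K\cap p^{-1}(C'))$, which happens for only finitely many $i$. Hence $K'$ is longitudinally compact, and $\sigma f$ is supported in $K'\times K'$. Since \eqref{eq:sigma} is continuous for the $\calC^\infty$-topologies, $\sigma$ is bounded.

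For (S1), note that $t(\gamma^{-1}g)=s(\gamma)$ and $\mu_i(\gamma,s(\gamma))=\gamma$. Therefore
\[
  m(\sigma f)(g)=\int(\sigma f)(\gamma,\gamma^{-1}g)\,d\lambda^{t(g)}(\gamma)=w(t(g))\,f(g)=f(g).
\]
For (S2), put $q=\mu_i(g,t(h))$. Left invariance of the Haar system gives
\[
  (f*a)(qh)=\int f(q\gamma)\,a(\gamma^{-1}h)\,d\lambda^{t(h)}(\gamma).
\]
Here $t(\gamma)=t(h)$, so multiplying by $\theta_i(g,t(h))$ and summing over $i$ yields
\[
  \sigma(f*a)(g,h)=\int(\sigma f)(g,\gamma)\,a(\gamma^{-1}h)\,d\lambda^{t(h)}(\gamma)=\big((\sigma f)*a\big)(g,h).
\]
Finally, if the $i$-th term of \eqref{eq:sigma} is nonzero, then $g,q\in O_i$ and $f(qh)\ne0$. As $p(q)=p(h)=p(qh)$, this proves (S3).
\end{proof}

\subsection{The Karoubi operator}
With $\sigma$ as in Lemma \ref{lem:splitting}, define
\[
  S=\sigma\hot\id:C_k\to C_{k+1},\qquad \kappa=\id-bS-Sb:C_k\to C_k .
\]
In terms of functions, $(Sc)(g,h,g_1,\ldots,g_k)=\sigma\big(c(\,\cdot\,,g_1,\ldots,g_k)\big)(g,h)$. The \emph{shadow} of a chain $c\in C_k$ is the set
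\[
  \sh(c)=\big\{(p(g_0),\ldots,p(g_k))\mid c(g_0,\ldots,g_k)\neq0\big\}\subset X^{k+1}.
\]
From (S3) and \eqref{eq:lastface} we read off, for $c\in C_k$,
\begin{align}
  (x_0,\ldots,x_{k+1})\in\sh(Sc)&\ \Longrightarrow\ x_0\sim x_1\ \text{ and }\ (x_1,\ldots,x_{k+1})\in\sh(c),\label{eq:shS}\\
  (x_0,\ldots,x_{k-1})\in\sh(d_kc)&\ \Longrightarrow\ (x_0,\ldots,x_{k-1},x_0)\in\sh(c).\label{eq:shd}
\end{align}

\begin{lemma}\label{lem:karoubi}
\leavevmode
\begin{enumerate}[{\rm (1)}]
\item We have $b'S+Sb'=\id$. In particular, $A$ is H-unital.
\item Let $k\geq1$, $c\in C_k$ and $(x_0,\ldots,x_k)\in\sh(\kappa^kc)$. Then $x_0\sim x_1\sim\cdots\sim x_k$, and $\sh(c)$ contains a tuple with all entries in $\{x_0,\ldots,x_k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{ad} (1). On $C_k$ we have $d_0S=\id$ by (S1), and $d_{i+1}S=Sd_i$ for $0\le i<k$. The latter is (S2) for $i=0$, and is obvious for $i>0$. Taking the alternating sum gives the claim.

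\textit{ad} (2). By (1), only the last faces contribute to $\kappa$:
\[
  \kappa=(-1)^k\,(d_{k+1}S-Sd_k)\quad\text{on }C_k .
\]
Apply \eqref{eq:shS} and \eqref{eq:shd} to these two terms. For any $e\in C_k$ and $(y_0,\ldots,y_k)\in\sh(\kappa e)$, we find that $y_0\sim y_1$ and that $\sh(e)$ contains
\[
  (y_1,\ldots,y_k,y_0)\quad\text{or}\quad(y_1,\ldots,y_k,y_1).
\]
By induction on $j=0,\ldots,k$, the set $\sh(\kappa^{k-j}c)$ therefore contains a tuple which begins with $x_j,\ldots,x_k$ and has all entries in $\{x_0,\ldots,x_k\}$. The step from $j$ to $j+1$ also gives $x_j\sim x_{j+1}$. The case $j=k$ is the last assertion.
\end{proof}

\subsection{Passing to germs}
Let $N_\bullet=\ker\eta$. A chain $c\in C_k$ lies in $N_k$ exactly when every point of $X$ has an open neighborhood $U$ with $\sh(c)\cap U^{k+1}=\emptyset$. By \eqref{eq:shS}, the operator $S$ preserves $N_\bullet$, and hence so does $\kappa$.

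\begin{proposition}\label{prop:acyclic}
The complex $(N_\bullet,b)$ is acyclic.
\end{proposition}

\begin{proof}
Clearly $N_0=0$. Let $c\in N_k$ be a cycle, with $k\ge1$. For each $z\in X$ choose $0<r_z\le1$ such that $\sh(c)$ misses $B(z,r_z)^{k+1}$, where $B(z,r)$ denotes the open ball. Construct $\sigma$ for the covering $\calU$ by the balls $B(z,r_z/2k)$.

Suppose that $x_0\sim x_1\sim\cdots\sim x_k$. Each consecutive pair lies in a member of $\calU$. Among these $k$ balls, let $B(z,r_z/2k)$ have the largest $r_z$. Then every $x_j$ has distance less than $r_z/2k+(k-1)r_z/k<r_z$ from $z$. So no tuple with entries in $\{x_0,\ldots,x_k\}$ belongs to $\sh(c)$. Lemma \ref{lem:karoubi}\,(2) now shows that $\kappa^kc=0$.

Since $\kappa$ commutes with $b$, each $\kappa^jc$ is a cycle, and so $\kappa^jc-\kappa^{j+1}c=bS\kappa^jc$. Summing over $j<k$ gives
\[
  c=b\,S\,(c+\kappa c+\cdots+\kappa^{k-1}c)\in b(N_{k+1}).\qedhere
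\]
\end{proof}

\begin{lemma}\label{lem:onto}
The map $\eta$ is surjective.
\end{lemma}

\begin{proof}
Let $\xi\in\Gamma(X,\sheafC_k)$. Choose a locally finite covering of $X$ by relatively compact open sets $U_j$ on which $\xi$ is represented by chains $c_j\in C_k(U_j)$. Let $(\varphi_j)$ be a subordinate smooth partition of unity, and let $\chi_j$ be smooth, compactly supported in $U_j$, and equal to $1$ near $\supp\varphi_j$. Put
\begin{equation}\label{eq:glue}
  c=\sum_j(\varphi_j\otimes\chi_j\otimes\cdots\otimes\chi_j)\,c_j .
\end{equation}
The $j$-th term is supported in $L_j^{k+1}$ for a compact set $L_j\subset\sfG_{U_j}$, and we extend it by zero. By local finiteness $\bigcup_jL_j$ is longitudinally compact, so $c\in C_k$. The germ of the $j$-th term at any point $x$ is $(\varphi_j\xi)(x)$. Indeed, $\chi_j=1$ near $x$ if $x\in\supp\varphi_j$, and both germs vanish otherwise. Hence $\eta(c)=\sum_j\varphi_j\xi=\xi$.
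\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functor $\Gamma(X,-)$ is exact on $\calC^\infty_X$-modules, because local lifts of a section can be glued by a partition of unity. It therefore commutes with taking homology. The map in the theorem is the composite
\[
  HH_k(A)\cong H_k(C_\bullet,b)\xrightarrow{\ \eta\ }H_k\big(\Gamma(X,\sheafC_\bullet)\big)\cong\Gamma\big(X,\HHsheaf_k(\calA)\big),
\]
where the first identification is given by Lemma \ref{lem:karoubi}\,(1). The middle arrow is an isomorphism by Proposition \ref{prop:acyclic} and Lemma \ref{lem:onto}.
\end{proof}

Applying the theorem to the groupoids $\sfG_U$ shows that $U\mapsto HH_k(\calA(U))$ is already a sheaf. The proof also covers the smooth convolution algebra $\calC^\infty_{\mathrm c}(\sfG)$, with its usual bornology.

\begin{corollary}\label{cor:compact}
Passing to germs induces an isomorphism
\[
  HH_\bullet\big(\calC^\infty_{\mathrm c}(\sfG)\big)\cong\Gamma_{\mathrm c}\big(X,\HHsheaf_\bullet(\calA)\big).
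\]
\end{corollary}

\begin{proof}
The Hochschild $k$-chains of this algebra form the subspace $\calC^\infty_{\mathrm c}(\sfG^{k+1})\subset C_k$. If the set $K$ in the proof of Lemma \ref{lem:splitting} is compact, then so is $K'$. Thus $S$ preserves compact supports, and Lemma \ref{lem:karoubi} and Proposition \ref{prop:acyclic} hold for such chains. If $\xi$ has compact support, we omit from \eqref{eq:glue} the terms with $\varphi_j\xi=0$, which leaves a finite sum. For the same reason $\Gamma_{\mathrm c}(X,-)$ is exact on $\calC^\infty_X$-modules. The proof of Theorem \ref{thm:main} now applies.
\end{proof}

\begin{remark}
In \cite[Prop.~1.2]{PPT}, tensor powers of $\calA(U)$ are identified with sections of the convolution sheaf of the product groupoid. These are the smooth functions on $\sfG_U^{k+1}$ whose support is compact over each compact subset of $U^{k+1}$. When neither $U$ nor the orbits are compact, this space can be larger than $C_k(U)$. For instance, take countably many copies of the pair groupoid of $\N$, let $e_{n,j}$ be the $j$-th unit of the $n$-th copy, and consider the characteristic function of $\{(e_{0,j},e_{j,0})\mid j\in\N\}$.

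Our proof works equally for the larger spaces. Let $V$ be open and relatively compact in $U$. Over $V$, such a function agrees with a compactly supported one, and the values of $d_ic$ and $Sc$ over $V$ depend only on those of $c$ over $V$. So the sheaves $\sheafC_k$ are the same, and the operators extend and satisfy the same identities and the implications \eqref{eq:shS} and \eqref{eq:shd}. The theorem therefore holds with either convention.
\end{remark}

\appendix
\section{Tensor powers as spaces of functions}

For a closed subset $K$ of a manifold $Y$, let $\calC^\infty_K(Y)$ be the nuclear Fr\'echet space of smooth functions supported in $K$. We use two standard facts.
\begin{enumerate}[(T1)]
\item The completed bornological tensor product commutes with inductive limits. On nuclear Fr\'echet spaces with their von Neumann bornologies, it agrees with the completed projective tensor product \cite[Chap.~1]{Mey}.
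\item For manifolds $Y$ and $Z$ one has $\calC^\infty(Y)\hot\calC^\infty(Z)=\calC^\infty(Y\times Z)$. Tensoring with a nuclear Fr\'echet space preserves kernels of continuous linear maps between Fr\'echet spaces \cite{Gro}, \cite[Part~III]{Tre}.
\end{enumerate}

\begin{lemma}\label{lem:tensor}
The space $\calA(U)^{\hot(k+1)}$ is the bornological union of the spaces $\calC^\infty_{K^{k+1}}(\sfG_U^{k+1})$, where $K$ runs through the longitudinally compact subsets of $\sfG_U$.
\end{lemma}

\begin{proof}
The space $\calC^\infty_K(Y)$ is the kernel of the restriction map $\calC^\infty(Y)\to\calC^\infty(Y\setminus K)$. Applying (T2) in each factor gives $\calC^\infty_K(Y)\hot\calC^\infty_L(Z)=\calC^\infty_{K\times L}(Y\times Z)$. By the definition of its bornology, $\calA(U)$ is the inductive limit of the directed system of the spaces $\calC^\infty_K(\sfG_U)$. The claim now follows from (T1).
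\end{proof}

\end{document}
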